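\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title[Rotated Fourier norms and KAM reducibility]{Rotated Fourier Norms and a Short Proof of KAM Reducibility for Admissible Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sl}{\mathrm{sl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{abstract}
Wang and You proved that $\SL(2,\R)$ cocycles close to constants in the Fourier algebra of an admissible length are almost reducible with an arbitrarily small loss of width. They also showed that the Lyapunov exponent is $1/2$-H\"older continuous at such cocycles and vanishes in the absence of uniform hyperbolicity. We give a short self-contained proof of this theorem. Each Fourier mode is measured in the frame that precedes the removal of a resonance, so that resonant and non-resonant KAM steps become the same contraction argument. The statements on the Lyapunov exponent then follow from one product inequality, used twice. The proof works for any number of frequencies. As an application, we recover purely absolutely continuous spectrum for every phase without using the rotation number.
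\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since the work of Dinaburg and Sinai \cite{DS}, small quasiperiodic potentials have been studied by conjugating the associated cocycles towards constants. Eliasson \cite{El} showed how to continue the iteration through resonances, at the price of a shrinking strip of analyticity. Chavaudret \cite{Ch} kept the width positive, and related results are known in smooth and ultradifferentiable classes \cite{CCYZ,CC}. Recently, Wang and You \cite{WY} replaced the size $|n|$ of a Fourier mode by a subadditive length $\ell(n)$ which need not be monotone. Their theorem thereby reaches Weierstrass functions, and even functions with no H\"older regularity.

The purpose of this paper is to simplify its proof. The main obstacle is that the rotation removing a resonance at the site $n$ may multiply the norm of the perturbation by $e^{\sigma\ell(n)}$, which can far exceed the inverse of its size. We change the norm together with the frame. In the new norm the rotation is almost free, and what remains is an ordinary non-resonant problem.

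Let $d\geqslant1$ and $\alpha\in\R^d$. For a matrix function $S$, write
\[
S^{\pm}(x)=S(x\pm\alpha),\qquad S_m(x)=S(x+(m-1)\alpha)\cdots S(x),\qquad S_0=\I.
\]
The Lyapunov exponent of $S\in C^0(\T^d,\SL(2,\C))$ is
\[
L(\alpha,S)=\lim_{m\to\infty}\frac1m\int_{\T^d}\log\|S_m(x)\|\,\mathrm{d}x\geqslant0.
\]
The cocycle $(\alpha,S)$ is \emph{uniformly hyperbolic} if $\|S_m(x)\|\geqslant ce^{cm}$ for some $c>0$, all $x$ and all $m\geqslant0$. It is \emph{reducible} if $(B^+)^{-1}SB$ is constant for some $B\in C^0(2\T^d,\SL(2,\R))$. Matrices carry the Euclidean operator norm, so that $\|B^{-1}\|=\|B\|$ when $\det B=1$.

\subsection{Fourier lengths and the arithmetic condition}

A \emph{Fourier length} is an even subadditive function $\ell:\Z^d\to[0,\infty)$ which vanishes exactly at $0$. Put $e_k(x)=e^{2\pi i\langle k,x\rangle}$. For $\sigma>0$, let $\cA_\sigma$ consist of the scalar or matrix functions $X=\sum_k\widehat X(k)e_k$ with
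\[
\|X\|_\sigma=\sum_{k\in\Z^d}\|\widehat X(k)\|e^{\sigma\ell(k)}<\infty.
\]
Let $\cA_\sigma(2\T^d)$ be the sum of the spaces $e^{\pi i\langle m,x\rangle}\cA_\sigma$ over $m\in\Z^d$. For $d=1$ this is the space used in \cite{WY}, because the extension of $\ell$ to $\frac12\Z$ chosen there is subadditive.

For $w\in\C$, put $\|w\|_\T=\operatorname{dist}(w,\Z)$. Given $0<\rho<1$ and $\gamma,\tau>0$, we write $\alpha\in\mathrm{DC}_\ell(\gamma,\tau)$ if
\[
\|\langle k,\alpha\rangle\|_\T\geqslant\gamma e^{-\tau\ell(k)^\rho}\qquad\text{for all }k\neq0.
\]
In \cite{WY} the length is also \emph{admissible}, meaning that its ball of radius $N$ has at most $C_\ell e^{c_\ell N^\rho}$ points, and $\tau>c_\ell$. These conditions ensure that the union over $\gamma$ of the classes $\mathrm{DC}_\ell(\gamma,\tau)$ has full measure. We will not need them.

\subsection{Main results}

The following statement contains \cite[Theorem 1.1]{WY}, which concerns $d=1$. Resonant steps are defined in Sections~\ref{sec:step} and~\ref{sec:iteration}, with the same test and the same sequence of scales as in that paper.

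\begin{theorem}[KAM almost reducibility]\label{thm:main}
Let $\ell$ be a Fourier length and $\alpha\in\mathrm{DC}_\ell(\gamma,\tau)$. Let $\mathcal K\subseteq\SL(2,\R)$ be compact and let $0<\sigma_*<\sigma_0$. There is $\eps_0=\eps_0(\rho,\gamma,\tau,\sigma_0,\sigma_*,\mathcal K)>0$ such that the following holds for $S=Ae^F$ whenever $A\in\mathcal K$, $F\in\cA_{\sigma_0}(\T^d,\Sl(2,\R))$ and $\|F\|_{\sigma_0}<\eps_0$.
\begin{enumerate}
\item There are widths $\sigma_j\downarrow\sigma_*$, maps $B_j\in\cA_{\sigma_j}(2\T^d,\SL(2,\R))$ and $F_j\in\cA_{\sigma_j}(\T^d,\Sl(2,\R))$, and a bounded sequence $A_j\in\SL(2,\R)$ with
\[
(B_j^+)^{-1}SB_j=A_je^{F_j},\qquad \|F_j\|_{\sigma_j}\to0.
\]
\item If the number of resonant steps is finite, then $(\alpha,S)$ is reducible by a conjugacy in $\cA_{\sigma_*}(2\T^d,\SL(2,\R))$.
\item If $(\alpha,S)$ is not uniformly hyperbolic, then $\|S_m\|_{C^0}\leqslant Cm$ for all $m\geqslant1$. In particular $L(\alpha,S)=0$.
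\item There is $C_S$ such that, for every $\widetilde S\in C^0(\T^d,\SL(2,\C))$,
\[
|L(\alpha,\widetilde S)-L(\alpha,S)|\leqslant C_S\|\widetilde S-S\|_{C^0}^{1/2}.
\]
\end{enumerate}
The constant $C$ does not depend on $A$ or $F$. The same is true of $C_S$ when $(\alpha,S)$ is not uniformly hyperbolic.
\end{theorem}

The proof is complete at the end of Section~\ref{sec:iteration} and quotes no result on cocycles. In Section~\ref{sec:spectral} we check that our estimates still give the spectral theorem \cite[Theorem 1.2]{WY}. Consider the operators
\[
[H_xu]_n=u_{n+1}+u_{n-1}+V(x+n\alpha)u_n
\]
on $\ell^2(\Z)$. Let $\Sigma$ be their common spectrum, let $\mu_x$ be the sum of the spectral measures of $\delta_0$ and $\delta_1$, and put
\[
S^E=\begin{pmatrix}E-V&-1\\1&0\end{pmatrix}.
\]

\begin{theorem}[Spectral consequences]\label{thm:spectral}
Let $\alpha\in\mathrm{DC}_\ell(\gamma,\tau)$ and $\sigma_0>0$. There is $\eps_*>0$ such that, for every real $V$ with $\|V\|_{\sigma_0}<\eps_*$:
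\begin{enumerate}
\item $(\alpha,S^E)$ is almost reducible for every $E\in\Sigma$;
\item the spectrum of $H_x$ is purely absolutely continuous for every $x$;
\item for every $x$ and $\mu_x$-almost every $E$, the cocycle $(\alpha,S^E)$ is reducible to an elliptic constant;
\item the integrated density of states is $1/2$-H\"older continuous.
\end{enumerate}
\end{theorem}

\subsection{Comparison with earlier proofs}

The only earlier proof of Theorem~\ref{thm:main} known to us is that of \cite{WY}, which follows the scheme of \cite{CCYZ}. Two parts of it disappear here.

The first is the separate resonant step. In \cite{WY} this involves a quantitative diagonalization, a passage to $\mathrm{SU}(1,1)$, a uniqueness lemma for the resonant site, and a second splitting of the Fourier algebra. Both kinds of step also rely on an elimination lemma quoted from \cite{CCYZ}. Here a single splitting and a single contraction, proved in full, cover both cases.

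The second is the analysis of the constants $A_j$ behind the Lyapunov exponent. There it consists of a triangularization, a quantitative criterion for uniform hyperbolicity, a product lemma and a diagonal rescaling. We compare $A_j$ with the constant at the \emph{next} resonance, which is automatically elliptic. Linear growth of $S_m$ follows from this, and linear growth by itself implies the H\"older estimate.

Several ideas are borrowed. Rotating before solving the homological equation is Eliasson's method \cite{El}. Chavaudret \cite{Ch} exploited the fact that one rotation removes the resonances up to a much higher order. Norms conjugated by the rotation, in the spirit of \cite{Ch}, are used by Chatal and Chavaudret \cite{CC} to estimate the linear equation before a chain of further linear steps. Our rotated norm is a mode-by-mode variant of theirs, in which the whole nonlinear problem is solved at once. Nonlinear elimination of non-resonant modes is due to Hou and You \cite{HY}, and the estimate \eqref{eq:balance} is the analogue of one in \cite{CCYZ,WY}. The exponent $1/2$ goes back to \cite{HA,AJ}. Lemma~\ref{lem:product} is a standard Gronwall inequality. Its use in Lemma~\ref{lem:measure} is Simon's argument \cite{Si}, and summing the spectral measures of the resonant sets follows Avila \cite{Av}.

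\section{Adapted Fourier algebras and rotated norms}

\subsection{Algebra estimates}

By subadditivity of $\ell$, the space $\cA_\sigma$ is a Banach algebra. Its norm dominates the $C^0$ norm. If $\sigma'<\sigma$ and $\widehat X(k)=0$ for $\ell(k)\leqslant K$, then
\begin{equation}\label{eq:tail}
\|X\|_{\sigma'}\leqslant e^{-(\sigma-\sigma')K}\|X\|_\sigma.
\end{equation}

For small elements $U_1,U_2,U_3$ of a unital Banach algebra, put
\[
h(U_1,U_2,U_3)=\log\big(e^{U_1}e^{U_2}e^{U_3}\big)-U_1-U_2-U_3.
\]
This is a noncommutative power series with no term of degree less than two. It is majorized by the scalar series $-\log(2-e^{u_1+u_2+u_3})$. Hence, on the set where $\max_i\|U_i\|\leqslant r\leqslant1/10$,
\begin{equation}\label{eq:h}
\|h\|\leqslant Cr^2,\qquad \operatorname{Lip}(h)\leqslant Cr,
\end{equation}
with an absolute constant $C$. For small arguments with values in $\Sl(2,\R)$, the function $h$ takes values in $\Sl(2,\R)$ too.

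\subsection{The rotated norm}

Let $n\in\Z^d\setminus\{0\}$, let $J\in\Sl(2,\R)$ satisfy $J^2=-\I$, and put
\begin{equation}\label{eq:R}
R(x)=e^{\pi\langle n,x\rangle J}\in\SL(2,\R),\qquad \Gamma=4\|J\|^2.
\end{equation}
We also allow $n=0$, in which case $R=\I$ and $\Gamma=1$. Since $R$ is periodic up to sign, conjugation by $R$ preserves functions on $\T^d$. Define
\[
|X|=\sum_{k\in\Z^d}\big\|R\,\widehat X(k)e_k\,R^{-1}\big\|_\sigma.
\]

\begin{lemma}\label{lem:norm}
The norm $|\cdot|$ is equivalent to $\|\cdot\|_\sigma$ and has the following properties.
\begin{enumerate}
\item It is submultiplicative, translation invariant, and additive over distinct Fourier modes. A constant matrix $A$ commuting with $R$ satisfies $|A|=\|A\|$.
\item $|R^{-1}XR|\leqslant\Gamma\|X\|_\sigma$.
\item $\|X\|_{C^0}\leqslant\sum_k\|\widehat X(k)\|\leqslant|X|$ and $\|X\|_\sigma\leqslant e^{\sigma\ell(n)}|X|$.
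\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the definition and the submultiplicativity of $\|\cdot\|_\sigma$. For $n=0$ the two norms coincide, so let $n\neq0$. The complementary projections $P=\frac12(\I-iJ)$ and $Q=\frac12(\I+iJ)$ have norm at most $\|J\|$, and
\begin{equation}\label{eq:PQ}
R(x)=e^{\pi i\langle n,x\rangle}P+e^{-\pi i\langle n,x\rangle}Q.
\end{equation}
Split a constant matrix $W$ into $W_1=PWQ$, $W_{-1}=QWP$ and $W_0=PWP+QWQ$. Then $RW_sR^{-1}=W_se_{sn}$, and therefore
\[
|We_k|=\sum_{s=-1}^{1}\|W_s\|e^{\sigma\ell(k+sn)},\qquad
\|W\|\leqslant\sum_{s=-1}^1\|W_s\|\leqslant\Gamma\|W\|.
\]
Since $|\ell(k+sn)-\ell(k)|\leqslant\ell(n)$, this proves (3) and the equivalence of the norms. Finally, $R^{-1}We_kR=\sum_sW_se_{k-sn}$ has rotated norm $\sum_s\|W_s\|e^{\sigma\ell(k)}$. Summing over the modes of $X$ gives (2).
\end{proof}

Thus passing to the rotated frame costs only $\Gamma$. The large factor $e^{\sigma\ell(n)}$ is paid on returning to $\|\cdot\|_\sigma$, and we postpone this until only a remote Fourier tail is left.

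\section{One KAM step}\label{sec:step}

Fix the data of Theorem~\ref{thm:main} and put $a=2\max_{A\in\mathcal K}\|A\|\geqslant2$. From now on, the constants $C,c>0$ and the meaning of ``small $\eps$'' depend only on $\rho,\gamma,\tau,\sigma_0,\sigma_*$ and $a$.

\subsection{Scales and resonances}

Put
\[
\theta=\frac{1-\rho}{6},\qquad M=|\log\eps|^{1+3\theta},\qquad \Lambda=\exp\big(|\log\eps|^{\frac{1+\rho}{2}}\big).
\]
As $\eps\to0$, the number $\Lambda$ tends to infinity more slowly than any negative power of $\eps$. Since $(1+3\theta)\rho<\frac{1+\rho}{2}$, the arithmetic condition gives, for small $\eps$,
\begin{equation}\label{eq:dc}
\|\langle k,\alpha\rangle\|_\T\geqslant\Lambda^{-1}\geqslant2\eps^{1/10}\qquad\text{if }0<\ell(k)\leqslant2M.
\end{equation}

Consider widths $0<\sigma'<\sigma\leqslant\sigma_0$ such that
\begin{equation}\label{eq:width}
\sigma-\sigma'\geqslant|\log\eps|^{-\theta},
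\end{equation}
and set
\[
N=\frac{2|\log\eps|}{\sigma-\sigma'}\leqslant2|\log\eps|^{1+\theta}\leqslant M.
\]
Write the eigenvalues of $A\in\SL(2,\R)$ as $\chi e^{\pm2\pi i\varrho}$, with $\chi=\pm1$ and $\varrho\in\R\cup i\R$. We call $A$ \emph{resonant} at the site $n$ if
\[
0<\ell(n)\leqslant N,\qquad \|2\varrho-\langle n,\alpha\rangle\|_\T<\eps^{1/10},
\]
and \emph{non-resonant} if there is no such site.

\subsection{The one-step conjugation}

\begin{theorem}\label{thm:step}
Let $\eps$ be small and assume \eqref{eq:width}. Let $A\in\SL(2,\R)$ and $F\in\cA_\sigma(\T^d,\Sl(2,\R))$ satisfy $\|A\|\leqslant a$ and $\|F\|_\sigma\leqslant\eps$. Then there are $B\in\cA_\sigma(2\T^d,\SL(2,\R))$, $A_+\in\SL(2,\R)$ and $F_+\in\cA_{\sigma'}(\T^d,\Sl(2,\R))$ such that
\[
(B^+)^{-1}Ae^FB=A_+e^{F_+},\qquad \|F_+\|_{\sigma'}\leqslant4\eps^3.
\]
Moreover:
\begin{enumerate}
\item If $A$ is non-resonant, then $B=e^Y$ with $\|Y\|_\sigma\leqslant\eps^{1/2}$, and $\|A_+-A\|\leqslant4a\eps$.
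\item If $A$ is resonant at $n$, then $|\tr A|<2$ and, for some $\chi_+=\pm1$,
\[
\|A_+-\chi_+\I\|\leqslant\eps^{1/20},\quad \|B\|_{C^0}\leqslant\Lambda^2,\quad \|e^{\pi i\langle n,x\rangle}B\|_\sigma\leqslant\Lambda^2e^{\sigma\ell(n)}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Choice of the frame.} If $A$ is non-resonant, take $n=0$, $R=\I$, $A'=A$ and $t=2\varrho$.

Suppose that $A$ is resonant at $n$. By \eqref{eq:dc}, $\varrho$ is real and $\|2\varrho\|_\T\geqslant(2\Lambda)^{-1}$. Hence $|\sin2\pi\varrho|\geqslant\Lambda^{-1}$ and $|\tr A|<2$. By the Cayley--Hamilton theorem, the traceless matrix
\[
J=\frac{\chi A-(\cos2\pi\varrho)\I}{\sin2\pi\varrho}
\]
satisfies $J^2=-\I$. Also $\|J\|\leqslant C\Lambda$ and $A=\chi e^{2\pi\varrho J}$. Define $R$ by \eqref{eq:R}, and choose $t\equiv2\varrho-\langle n,\alpha\rangle\pmod\Z$ with $|t|<\eps^{1/10}$. Then, for some sign $\chi_+$,
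\begin{equation}\label{eq:Aprime}
A'\coloneqq R(\alpha)^{-1}A=\chi_+e^{\pi tJ},\qquad \|A'-\chi_+\I\|\leqslant C\Lambda\eps^{1/10}.
\end{equation}

From here on the two cases are treated together. The matrix $A'$ commutes with $R$, has norm at most $a$, and the squares of its eigenvalues are $e^{\pm2\pi it}$. We have $\Gamma\leqslant C\Lambda^2$. With $F'=R^{-1}FR$, Lemma~\ref{lem:norm} gives
\[
(R^+)^{-1}Ae^FR=A'e^{F'},\qquad |F'|\leqslant\Gamma\eps\leqslant\eps^{9/10}.
\]
Define the truncation order $K$ by
\begin{equation}\label{eq:K}
e^{(\sigma-\sigma')K}=\Gamma e^{\sigma\ell(n)}\eps^{-2}.
\end{equation}
Then $K\leqslant C|\log\eps|^{1+2\theta}\leqslant M$, and $K=N$ if $n=0$. Consequently,
\begin{equation}\label{eq:divisors}
\|\langle k,\alpha\rangle\pm t\|_\T\geqslant\eps^{1/10}\qquad\text{if }0<\ell(k)\leqslant K.
\end{equation}
For $n=0$ this is the definition of non-resonance. For $n\neq0$ it follows from \eqref{eq:dc} and $|t|<\eps^{1/10}$.

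\smallskip
\emph{The linear equation.} Let $\Pi$ be the projection onto the modes $0<\ell(k)\leqslant K$. On traceless functions, define
\[
DX=A'^{-1}XA',\qquad \cL X=X-DX^+.
\]
By Lemma~\ref{lem:norm}(1), $\Pi$ and $1-\Pi$ have norm at most $1$ for $|\cdot|$, and $D^{\pm1}$ have norm at most $a^2$. On the mode $k$, the operator $\cL$ acts as $1-zD$, where $z=e_k(\alpha)$. The eigenvalues of $D$ on $\Sl(2,\C)$ are $1$ and $e^{\pm2\pi it}$. If $s$ denotes their sum, then $D^3-sD^2+sD-1=0$, which gives
\[
(1-zD)\big(1+z(D-s)+z^2D^{-1}\big)=(1-z)(1-ze^{2\pi it})(1-ze^{-2\pi it}).
\]
We have $|1-e^{2\pi iw}|\geqslant c\min\{1,\|w\|_\T\}$ for all $w\in\C$. By \eqref{eq:dc} and \eqref{eq:divisors}, the right side above has modulus at least $c\Lambda^{-1}\eps^{1/5}$ when $0<\ell(k)\leqslant K$. Thus $\cL$ is invertible on the range of $\Pi$, and
\begin{equation}\label{eq:inverse}
|\cL^{-1}\Pi X|\leqslant C\Lambda\eps^{-1/5}|X|\leqslant\eps^{-1/4}|X|.
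\end{equation}
Both $\cL$ and $\Pi$ commute with complex conjugation, so $\cL^{-1}\Pi$ preserves $\Sl(2,\R)$-valued functions.

\smallskip
\emph{The contraction.} For small $Y$, put $q(Y)=h(-DY^+,F',Y)$. By the definition of $h$,
\[
e^{-Y^+}A'e^{F'}e^Y=A'e^G,\qquad G=F'+\cL Y+q(Y).
\]
Consider the closed ball of $\Sl(2,\R)$-valued $Y$ with $Y=\Pi Y$ and $|Y|\leqslant\eps^{3/5}$. On this ball, \eqref{eq:h} gives $|q(Y)|\leqslant C\eps^{6/5}$ and $\operatorname{Lip}(q)\leqslant C\eps^{3/5}$. By \eqref{eq:inverse}, the map
\[
Y\longmapsto-\cL^{-1}\Pi\big(F'+q(Y)\big)
\]
takes values of norm at most $2\eps^{9/10-1/4}\leqslant\eps^{3/5}$, and its Lipschitz constant is at most $C\eps^{3/5-1/4}<1$. At its fixed point $Y$ we have $\Pi G=0$. Therefore
\[
G=(1-\Pi)\big(F'+q(Y)\big),\qquad |G|\leqslant\Gamma\eps+C\eps^{6/5}\leqslant2\Gamma\eps.
\]

\smallskip
\emph{Return to the original norm.} Write $G=G_0+G_1$, where $G_0=\widehat G(0)$. Only modes with $\ell(k)>K$ occur in $G_1$. By Lemma~\ref{lem:norm}(3), \eqref{eq:tail} and \eqref{eq:K},
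\[
\|G_0\|\leqslant2\Gamma\eps,\qquad \|G_1\|_{\sigma'}\leqslant e^{-(\sigma-\sigma')K}e^{\sigma\ell(n)}|G|\leqslant2\eps^3.
\]
Set
\[
B=Re^Y,\qquad A_+=A'e^{G_0},\qquad F_+=\log(e^{-G_0}e^G)=G_1+h(-G_0,G,0).
\]
These satisfy the conjugacy equation. Since $h(-G_0,G_0,0)=0$, the Lipschitz bound \eqref{eq:h} in $\cA_{\sigma'}$ gives $\|F_+\|_{\sigma'}\leqslant2\|G_1\|_{\sigma'}\leqslant4\eps^3$. Also $\|A_+-A'\|\leqslant4a\Gamma\eps$.

For $n=0$ we have $\Gamma=1$ and $|\cdot|=\|\cdot\|_\sigma$, so (1) is proved. For $n\neq0$, the bound on $A_+$ follows from \eqref{eq:Aprime}. By \eqref{eq:PQ},
\[
e^{\pi i\langle n,x\rangle}B=(Re^YR^{-1})(e_nP+Q),\qquad \|Re^YR^{-1}\|_\sigma\leqslant|e^Y|\leqslant2.
\]
As $4\|J\|\leqslant\Lambda^2$, this gives both bounds on $B$ in (2).
\end{proof}

\section{The KAM iteration}\label{sec:iteration}

For small $\eps_0$ and $j\geqslant0$, put
\[
\eps_{j+1}=4\eps_j^3,\qquad \sigma_j=\sigma_*+\frac{\sigma_0-\sigma_*}{j+1}.
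\]
Then $|\log\eps_{j+1}|\geqslant2|\log\eps_j|$, while $\sigma_j-\sigma_{j+1}$ decays only like $j^{-2}$. So, if $\eps_0$ is small, \eqref{eq:width} holds for $(\eps,\sigma,\sigma')=(\eps_j,\sigma_j,\sigma_{j+1})$ and every $j$. Let $N_j,M_j,\Lambda_j$ be the corresponding scales.

\subsection{Reducibility and almost reducibility}

Start from $B_0=\I$, $A_0=A$ and $F_0=F$. \emph{Step $j$} applies Theorem~\ref{thm:step} to $A_je^{F_j}$, producing $A_{j+1}$, $F_{j+1}$ and a conjugacy $\widetilde B_j$. We put $B_{j+1}=B_j\widetilde B_j$. The step is \emph{resonant} if $A_j$ is.

\begin{theorem}\label{thm:iteration}
The iteration continues indefinitely, with $B_j\in\cA_{\sigma_j}(2\T^d)$ and
\[
(B_j^+)^{-1}SB_j=A_je^{F_j},\quad \|F_j\|_{\sigma_j}\leqslant\eps_j,\quad \|A_j\|\leqslant a,\quad \|B_{j+1}\|_{C^0}\leqslant\Lambda_j^8.
\]
If none of the steps $j,\dots,k-1$ is resonant, then
\begin{equation}\label{eq:run}
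\|A_k-A_j\|\leqslant8a\eps_j,\qquad \|B_j^{-1}B_k-\I\|_{\sigma_*}\leqslant C\eps_j^{1/2}\leqslant1.
\end{equation}
If only finitely many steps are resonant, then $A_j\to A_\infty$, and some $B\in\cA_{\sigma_*}(2\T^d,\SL(2,\R))$ conjugates $S$ to $A_\infty$.
\end{theorem}

\begin{proof}
As long as the iteration is defined, \eqref{eq:run} follows by summing the estimates of Theorem~\ref{thm:step}(1). Hence $A_k$ lies within $1/2$ either of $A_0$ or of the constant produced by the last resonant step. These have norm at most $a/2$ and $3/2$, respectively. So $\|A_k\|\leqslant a$, and step $k$ can be performed.

Since $\log\Lambda_{i+1}\geqslant\sqrt2\log\Lambda_i$, we have $\|B_{j+1}\|_{C^0}\leqslant\prod_{i\leqslant j}\Lambda_i^2\leqslant\Lambda_j^8$.

If no step from $j$ on is resonant, \eqref{eq:run} shows that $A_k$ converges and that $B_j^{-1}B_k$ converges in $\cA_{\sigma_*}$. We then pass to the limit in the conjugacy equation.
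\end{proof}

\subsection{Growth of cocycles}

\begin{lemma}\label{lem:product}
Let $U,\widetilde U$ be matrix functions with $\|\widetilde U-U\|_{C^0}\leqslant\delta$. Suppose that $\eta\geqslant0$ and $\|U_m\|_{C^0}\leqslant\kappa e^{\eta m}$ for all $m\geqslant0$. Then
\[
\|\widetilde U_m\|_{C^0}\leqslant\kappa e^{(\eta+\kappa\delta)m}\qquad\text{for all }m\geqslant0.
\]
\end{lemma}

\begin{proof}
Expand $\widetilde U_m$ using $\widetilde U=U+(\widetilde U-U)$. A term with $p$ factors $\widetilde U-U$ contains $p+1$ iterates of $U$, of total length $m-p$. Its norm is at most $\kappa^{p+1}\delta^pe^{\eta(m-p)}$. The sum is at most $\kappa(e^\eta+\kappa\delta)^m\leqslant\kappa e^{(\eta+\kappa\delta)m}$.
\end{proof}

\begin{proposition}\label{prop:growth}
Either $(\alpha,S)$ is reducible to $\operatorname{diag}(\lambda,\lambda^{-1})$ with $|\lambda|>1$, or $\|S_m\|_{C^0}\leqslant Cm$ for all $m\geqslant1$.
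\end{proposition}

\begin{proof}
The first alternative holds if there are finitely many resonant steps and $|\tr A_\infty|>2$. Assume that this is not the case.

For each $j$, let $A_j^*=A_k$, where $k\geqslant j$ is the first resonant step from $j$ on. If there is none, let $A_j^*=A_\infty$. By Theorem~\ref{thm:step}(2) and \eqref{eq:run},
\begin{equation}\label{eq:star}
|\tr A_j^*|\leqslant2,\qquad \|A_je^{F_j}-A_j^*\|_{C^0}\leqslant C\eps_j.
\end{equation}
Write $\tr A_j^*=2\cos\phi$ with $\phi$ real, and put $\zeta_j=\|A_j^*-(\cos\phi)\I\|\leqslant C$. The Cayley--Hamilton theorem gives
\[
(A_j^*)^p=(\cos p\phi)\I+\frac{\sin p\phi}{\sin\phi}\big(A_j^*-(\cos\phi)\I\big),
\]
where the quotient is extended by continuity. So $\|(A_j^*)^p\|\leqslant1+p\zeta_j$.

Next we show that
\begin{equation}\label{eq:balance}
\|B_j\|_{C^0}^2\,\zeta_j\leqslant C.
\end{equation}
If no step before $j$ is resonant, then $\|B_j\|_{C^0}\leqslant2$ by \eqref{eq:run}. Otherwise let $i<j$ be the last resonant step before $j$. By \eqref{eq:run} and Theorem~\ref{thm:step}(2), we have $\|B_j\|_{C^0}\leqslant2\Lambda_i^8$, and $A_j^*$ lies within $2\eps_i^{1/20}$ of $\pm\I$. Thus $\zeta_j\leqslant4\eps_i^{1/20}$, and \eqref{eq:balance} follows.

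Now fix $m\geqslant1$ and take the least $j$ with $\eps_j\leqslant m^{-2}$. Then $\|B_j\|_{C^0}^2\leqslant m$. This is clear for $j=0$, and otherwise $\Lambda_{j-1}^{16}\leqslant\eps_{j-1}^{-1/2}<m$. With $\kappa=1+m\zeta_j\leqslant Cm$, we have $\|(A_j^*)^p\|\leqslant\kappa e^{p/m}$ for all $p\geqslant0$. By \eqref{eq:star} and Lemma~\ref{lem:product}, the $m$-th iterate of $A_je^{F_j}$ has norm at most $\kappa\exp(1+C\kappa\eps_jm)\leqslant C\kappa$. Undoing the conjugacy and using \eqref{eq:balance},
\[
\|S_m\|_{C^0}\leqslant C\|B_j\|_{C^0}^2(1+m\zeta_j)\leqslant Cm.\qedhere
\]
\end{proof}

\subsection{Lyapunov exponent}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (1) and (2) are contained in Theorem~\ref{thm:iteration}. The first alternative of Proposition~\ref{prop:growth} implies uniform hyperbolicity, so (3) follows.

For (4), let $\delta=\|\widetilde S-S\|_{C^0}>0$. Both exponents lie between $0$ and $\log(\|S\|_{C^0}+\delta)$, so it suffices to treat small $\delta$.

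In the second alternative of Proposition~\ref{prop:growth}, we have $L(\alpha,S)=0$ and $\|S_m\|_{C^0}\leqslant C\eta^{-1}e^{\eta m}$ for all $m\geqslant0$ and $0<\eta\leqslant1$. Lemma~\ref{lem:product} with $\eta=\delta^{1/2}$ gives
\[
0\leqslant L(\alpha,\widetilde S)\leqslant\eta+C\eta^{-1}\delta\leqslant C\delta^{1/2}.
\]

In the first alternative, $L(\alpha,S)=\log|\lambda|$. The reducing conjugacy takes $\widetilde S$ to within $\delta'\leqslant C_S\delta$ of $\operatorname{diag}(\lambda,\lambda^{-1})$. Once $4\delta'\leqslant|\lambda|-|\lambda|^{-1}$, the conjugated cocycle preserves the cone $\{|v_2|\leqslant|v_1|\}\subseteq\C^2$, and on this cone it multiplies $|v_1|$ by at least $|\lambda|-2\delta'$. Hence
\[
\log(|\lambda|-2\delta')\leqslant L(\alpha,\widetilde S)\leqslant\log(|\lambda|+\delta'),
\]
which is a Lipschitz bound.
\end{proof}

\section{Schr\"odinger cocycles and spectral results}\label{sec:spectral}

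We have
\[
S^E=\begin{pmatrix}E&-1\\1&0\end{pmatrix}\exp\begin{pmatrix}0&0\\V&0\end{pmatrix}.
\]
Let $\mathcal K$ be the set of these constant factors with $|E|\leqslant3$. Take $\sigma_*=\sigma_0/2$ and $\eps_*=\eps_0<1$. Then $\Sigma\subseteq[-3,3]$, and the iteration applies to every $E\in\Sigma$.

This section uses three classical facts.
\begin{itemize}
\item If $E\in\Sigma$, then $(\alpha,S^E)$ is not uniformly hyperbolic \cite{Jo}.
\item The density of states measure $\nu$, which is supported on $\Sigma$, satisfies the Thouless formula $L(\alpha,S^z)=\int\log|z-E'|\,\mathrm{d}\nu(E')$ for all $z\in\C$ \cite{CS}.
\item The singular part of a finite measure $\mu$ on $\R$ is carried by the set of $E$ with $\mu([E-\eta,E+\eta])/\eta\to\infty$ as $\eta\to0$ \cite[Chapter 7]{Ru}.
\end{itemize}

\subsection{Spectral measures of intervals}

\begin{lemma}\label{lem:measure}
Let $E\in\R$, let $B\in C^0(2\T^d,\SL(2,\R))$, and put $b=\|B\|_{C^0}$. If $(B^+)^{-1}S^EB$ is uniformly within $\eta>0$ of a constant rotation, then for every $x$,
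\[
\mu_x([E-\eta,E+\eta])\leqslant Cb^6\eta.
\]
\end{lemma}

\begin{proof}
Let $z=E+i\eta$. Then $(B^+)^{-1}S^zB$ is within $2b^2\eta$ of the rotation, so $\|(S^z_m)^{-1}\|=\|S^z_m\|\leqslant Cb^2$ for $0\leqslant m\leqslant(b^2\eta)^{-1}$. The sequence $g=(H_x-z)^{-1}\delta_0$ solves the eigenvalue equation at all positive sites. For these $m$ it therefore satisfies $|g_{m+1}|^2+|g_m|^2\geqslant cb^{-4}|g_0|^2$. Summing over $m$,
\[
|g_0|\geqslant\operatorname{Im}g_0=\eta\|g\|_{\ell^2}^2\geqslant cb^{-6}|g_0|^2.
\]
Hence $|g_0|\leqslant Cb^6$. The spectral measure of $\delta_0$ gives the interval mass at most $2\eta\operatorname{Im}g_0$. Replacing $x$ by $x+\alpha$ handles $\delta_1$.
\end{proof}

\subsection{Resonant energies}

Let $\Sigma_j$ be the set of $E\in\Sigma$ for which step $j$ is resonant. We cover it by counting the eigenvalues of finitely many matrices.

\begin{lemma}\label{lem:cover}
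The set $\Sigma_j$ is covered by at most $2\Lambda_j^2$ intervals of length $2\eps_j^{1/30}$.
\end{lemma}

\begin{proof}
We drop the index $j$ from $\eps_j,M_j,\Lambda_j$. By \eqref{eq:dc}, the points $\langle k,\alpha\rangle$ with $\ell(k)\leqslant M$ are $\Lambda^{-1}$-separated on the circle. So this ball contains at most $\Lambda$ lattice points. Let $\mathcal T$ be the Fourier projection onto it.

Fix $E\in\Sigma_j$, and let $m\in\Z^d$ be the sum of the resonant sites used in steps $0,\dots,j$. Put $Z=e^{\pi i\langle m,x\rangle}B_{j+1}$. Since $\sum_{i\leqslant j}N_i\leqslant4|\log\eps|^{1+\theta}$, Theorem~\ref{thm:step} gives
\[
\ell(m)\leqslant M,\qquad \|Z\|_{\sigma_*}\leqslant\exp\big(C|\log\eps|^{1+\theta}\big).
\]
Thus $\|Z-\mathcal TZ\|_{C^0}\leqslant e^{-\sigma_*M}\|Z\|_{\sigma_*}\leqslant\eps$.

Step $j$ is resonant, so $A_{j+1}e^{F_{j+1}}$ is within $2\eps^{1/20}$ of $\pm\I$. With $r=\Lambda^8\eps^{1/20}$ and $u=\pm e^{-\pi i\langle m,\alpha\rangle}$, this gives $S^EZ=uZ^++O(r)$ uniformly. The first column $(f,g)^T$ of $Z$ therefore satisfies
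\[
g=\bar uf^-+O(r),\qquad \widehat H_uf\coloneqq uf^++\bar uf^-+Vf=Ef+O(r).
\]
This column has length at least $\Lambda^{-8}$ at every point, so $\|f\|_{L^2}\geqslant\frac12\Lambda^{-8}$. It follows that $\mathcal Tf\neq0$ and
\[
\|(\mathcal T\widehat H_u-E)\mathcal Tf\|_{L^2}\leqslant Cr\leqslant\eps^{1/30}\|\mathcal Tf\|_{L^2}.
\]
The operator $\widehat H_u$ is self-adjoint on $L^2(\T^d)$. Hence $E$ lies within $\eps^{1/30}$ of an eigenvalue of its compression to the range of $\mathcal T$. There are at most $2\Lambda$ possible values of $u$, and at most $\Lambda$ eigenvalues for each.
\end{proof}

\subsection{Absolutely continuous spectrum and the density of states}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
Part (1) follows from Theorem~\ref{thm:main}.

Fix $x$. Each interval of Lemma~\ref{lem:cover} that meets $\Sigma_j$ lies in $[E-\eta,E+\eta]$ for some $E\in\Sigma_j$, where $\eta=2\eps_j^{1/30}$. Lemma~\ref{lem:measure} applies at $E$ with $B=B_{j+1}$ and the rotation $\pm\I$. So these intervals have total $\mu_x$-measure at most $C\Lambda_j^{50}\eps_j^{1/30}$, which is summable in $j$. By the Borel--Cantelli lemma, $\mu_x$-almost every $E$ has only finitely many resonant steps. For such $E\in\Sigma$, some $B$ conjugates $S^E$ to a constant $A_\infty$ with $|\tr A_\infty|\leqslant2$.

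Suppose that $\tr A_\infty=2\chi$ with $\chi=\pm1$, and choose $v\neq0$ with $A_\infty v=\chi v$. The first coordinate $f$ of $Bv$ is not identically zero, and $\chi(f^++f^-)+Vf=Ef$. Thus $E$ is an eigenvalue of one of two self-adjoint operators on the separable space $L^2(2\T^d)$, and there are only countably many such $E$. None of them is an eigenvalue of $H_x$, because no nonzero orbit of $A_\infty$ tends to zero. They therefore form a $\mu_x$-null set, which proves (3).

If $A_\infty$ is elliptic, we may take it to be a rotation. Lemma~\ref{lem:measure} then gives $\mu_x([E-\eta,E+\eta])=O(\eta)$. Since this holds for $\mu_x$-almost every $E$, the measure $\mu_x$ has no singular part. The pair $\delta_0,\delta_1$ is cyclic for $H_x$, so (2) follows.

Finally, for $E\in\Sigma$ and $\eta>0$, the Thouless formula and Theorem~\ref{thm:main}(4) give
\[
\frac{\log2}{2}\,\nu([E-\eta,E+\eta])\leqslant L(\alpha,S^{E+i\eta})-L(\alpha,S^E)\leqslant C\eta^{1/2},
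\]
with $C$ independent of $E$. An interval of length $\eta$ either misses $\Sigma$ or is contained in an interval of this form. This proves (4).
\end{proof}

\section{Scope of the argument}

The dimension $d$ plays no role in the estimates. The proof therefore includes the multi-frequency extension that is discussed, but not carried out, in \cite[Section 7]{WY}. The threshold $\eps_0$ still depends on $\gamma$ through \eqref{eq:dc}, so the all-frequency problem posed there is not addressed. Nor have we revisited the applications to Aubry duality and Cantor spectrum.

\begin{thebibliography}{CCYZ19}

\bibitem[Avi08]{Av} A.~Avila, \emph{The absolutely continuous spectrum of the almost Mathieu operator}, arXiv:0810.2965.

\bibitem[AJ10]{AJ} A.~Avila and S.~Jitomirskaya, \emph{Almost localization and almost reducibility}, J. Eur. Math. Soc. \textbf{12} (2010), 93--131.

\bibitem[CCYZ19]{CCYZ} A.~Cai, C.~Chavaudret, J.~You and Q.~Zhou, \emph{Sharp H\"older continuity of the Lyapunov exponent of finitely differentiable quasi-periodic cocycles}, Math. Z. \textbf{291} (2019), 931--958.

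\bibitem[CC22]{CC} M.~Chatal and C.~Chavaudret, \emph{Almost reducibility of quasiperiodic $\SL(2,\R)$-cocycles in ultradifferentiable classes}, arXiv:2204.13306.

\bibitem[Cha13]{Ch} C.~Chavaudret, \emph{Strong almost reducibility for analytic and Gevrey quasi-periodic cocycles}, Bull. Soc. Math. France \textbf{141} (2013), 47--106.

\bibitem[CS83]{CS} W.~Craig and B.~Simon, \emph{Subharmonicity of the Lyaponov index}, Duke Math. J. \textbf{50} (1983), 551--560.

\bibitem[DS75]{DS} E.~I.~Dinaburg and Ya.~G.~Sinai, \emph{The one-dimensional Schr\"odinger equation with a quasiperiodic potential}, Funct. Anal. Appl. \textbf{9} (1975), 279--289.

\bibitem[Eli92]{El} L.~H.~Eliasson, \emph{Floquet solutions for the $1$-dimensional quasi-periodic Schr\"odinger equation}, Comm. Math. Phys. \textbf{146} (1992), 447--482.

\bibitem[HA09]{HA} S.~Hadj Amor, \emph{H\"older continuity of the rotation number for quasi-periodic co-cycles in $\SL(2,\R)$}, Comm. Math. Phys. \textbf{287} (2009), 565--588.

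\bibitem[HY12]{HY} X.~Hou and J.~You, \emph{Almost reducibility and non-perturbative reducibility of quasi-periodic linear systems}, Invent. Math. \textbf{190} (2012), 209--260.

\bibitem[Joh86]{Jo} R.~Johnson, \emph{Exponential dichotomy, rotation number, and linear differential operators with bounded coefficients}, J. Differential Equations \textbf{61} (1986), 54--78.

\bibitem[Rud87]{Ru} W.~Rudin, \emph{Real and Complex Analysis}, third edition, McGraw--Hill, 1987.

\bibitem[Sim96]{Si} B.~Simon, \emph{Bounded eigenfunctions and absolutely continuous spectra for one-dimensional Schr\"odinger operators}, Proc. Amer. Math. Soc. \textbf{124} (1996), 3361--3369.

\bibitem[WY26]{WY} X.~Wang and J.~You, \emph{Admissible Fourier lengths, KAM reducibility, and spectral applications}, arXiv:2609.11025.

\end{thebibliography}

\end{document}
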